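# Cobordism invariance of Stiefel–Whitney quantum cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a quantum cellular automaton (QCA) on any triangulated $d$-manifold from any Stiefel–Whitney action in $d+1$ spacetime dimensions, following an idea of Fidkowski, Haah and Hastings. We prove that, on oriented manifolds, its class modulo finite-depth quantum circuits depends only on the oriented cobordism invariant defined by the action. In particular, every action that vanishes on orientable manifolds gives a circuit, in every dimension. This was previously known for the Clifford family in $4l+1$ dimensions and for isolated non-Clifford examples. We also prove a compactification formula. Together with the recent nontriviality theorem for the 3-fermion QCA, it shows that our QCA on $F\times\mathbb R^3$ is not a circuit whenever the invariant is nonzero on $F\times\mathbb{CP}^2$. The number of independent QCAs in this family therefore grows faster than any polynomial in $d$. Nontriviality on the flat lattice in dimensions $d>3$ remains open.

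## I. Introduction

A quantum cellular automaton (QCA) is an automorphism of the local operator algebra of a lattice that enlarges supports by at most a fixed distance. Finite-depth quantum circuits (FDQCs) are the simplest examples, and the classification problem asks what remains after they are divided out. In one dimension only shifts remain [1], and two dimensions contribute nothing further [2].

Topological quantum field theories supply the main examples in higher dimensions. The 3-fermion QCA [3] is associated with the action $w_2^2$. Kwan, Long and Haah recently proved that it is nontrivial [4], and Yang did the same for the three-dimensional $\mathbb Z_p$ Clifford QCAs [5]. Chen and Hsin studied the action $w_2w_3$ [6], and Fidkowski, Haah and Hastings proposed a QCA for every polynomial in Stiefel–Whitney classes [7]. Sun, Yang, Wang, Tantivasadakarn and Chen constructed Clifford families in all admissible dimensions [8], and then non-Clifford families from products of Wu classes [9].

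These works point to a classification by cobordism: the QCA of an action should be trivial exactly when the action vanishes on all closed oriented manifolds. Even the "if" direction has been available only case by case. The Clifford family in $4l+1$ dimensions was trivialized in Refs. [7, 8], and Ref. [9] gives circuits for $w_2^3$ and $w_3^2$ in five dimensions.

In this work, we prove the "if" direction in general, and the converse for all but a small fraction of the invariants, allowing curved space. To an action $X$ we attach a QCA $\alpha_X$. Let $\chi_X:\Omega^{SO}_{d+1}\to\mathbb Z_2$ be the characteristic number defined by $X$. We show that

$$
\begin{aligned}
\chi_X=0\ &\Longrightarrow\ \alpha_X\text{ is an FDQC on every oriented triangulated }d\text{-manifold},\\
\chi_X(F\times\mathbb{CP}^2)\neq0\ &\Longrightarrow\ \alpha_X\text{ is not an FDQC times a shift on }F\times\mathbb R^3 .
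\end{aligned}
$$

Arbitrary gates and ancillas of bounded dimension are allowed. The first statement includes the flat lattice. Table I lists the resulting bounds.

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| $\Omega^{SO}_{d+1}$ | $\mathbb Z$ | $\mathbb Z_2$ | 0 | 0 | $\mathbb Z^2$ | $\mathbb Z_2^2$ | $\mathbb Z_2$ | $\mathbb Z_2$ | $\mathbb Z^3$ |
| upper bound | 1 | 1 | 0 | 0 | 2 | 2 | 1 | 1 | 3 |
| lower bound | 1 | 0 | 0 | 0 | 1 | 1 | 0 | 0 | 2 |

*Table I. Bounds from Theorem 4 on the number of independent Stiefel–Whitney QCAs. A QCA counts as trivial if it is an FDQC on every oriented triangulated $d$-manifold.*

The idea of representing characteristic classes by commuting Pauli operators is due to Ref. [7], and the operators we use come from higher-dimensional bosonization [10]. The new step is to realize the Wu relation $v_iy+\mathrm{Sq}^iy=0$ by an explicit circuit for *every* class $y$, including classes built from $v_i$ itself. Classical theorems on characteristic numbers then account for all other relations.

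### Organization of the paper

Sec. II fixes notation. Sec. III turns a topological action into a QCA. Sec. IV constructs the Wu operators and proves the Wu relation. Sec. V proves cobordism invariance. Sec. VI proves the compactification formula, identifies the $\mathbb Z_2$ Clifford QCAs of Ref. [8] within our family, and derives nontriviality. Sec. VII describes what remains open.

## II. Notation

### A. Lattices and circuits

A *triangulated manifold* is a combinatorial manifold without boundary, possibly noncompact, with ordered vertices and a uniform bound on the number of simplices at a vertex. An operator or linear map is *local* if its range is uniformly bounded. An FDQC consists of finitely many layers of commuting local gates.

We write $G(N)$, additively, for the group of QCAs on $N$ modulo FDQCs and ancillas of uniformly bounded dimension. On a closed manifold, the content of a triviality statement is that the circuit bounds do not depend on the size of the triangulation.

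### B. Cochains and Poincaré duality

Coefficients are $\mathbb Z_2$ unless stated otherwise. The higher cup products satisfy

$$
\delta(u\cup_j w)=\delta u\cup_j w+u\cup_j\delta w+u\cup_{j-1}w+w\cup_{j-1}u, \tag{1}
$$

with $\cup_j=0$ for $j<0$. For a cocycle $y$ of degree $q$, we have $\mathrm{Sq}^iy=y\cup_{q-i}y$.

Chains may have infinite support, and we regard them as functionals on compactly supported cochains. On a triangulated $d$-manifold $M$, define the chain map $\rho:C^{d-j}\to C_j$ by $\rho(u)(c)=\int u\cup c$.

**Lemma 1.** *There are local maps $D:C_j\to C^{d-j}$ and $h:C_j\to C_{j+1}$ with $\delta D=D\partial$ and $\rho D+1=\partial h+h\partial$.*

*Proof.* Identify $C^{d-*}(M)$ with the cellular chains of the dual cellulation $M^*$. The subdivision maps $s$ and $s'$, from the chains of $M$ and $M^*$ to those of the barycentric subdivision, have local homotopy inverses by the acyclic carrier theorem. Both $s\rho$ and $s'$ preserve the augmentation and carry the cell dual to $\sigma$ into the closed star of $\sigma$, which is acyclic. They are therefore locally homotopic, so $\rho$ has a local homotopy inverse. ∎

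### C. Natural cochains

Let $N$ be a triangulated $k$-manifold and $F$ a fixed closed triangulated manifold, possibly a point. A *field* $\phi$ on $N$ is a finite list of cocycles of positive degree, each living on $N$ or on $F\times N$. A *gauge parameter* $b$ is a corresponding list of arbitrary cochains of one lower degree.

Let $K(j)$ and $L(j)$ be the simplicial groups of $j$-cocycles and $j$-cochains on standard simplices. Then $K(j)$ is an Eilenberg–MacLane space and $L(j)$ is contractible [11]. A field is a simplicial map from $N$ to a product $\mathcal K$ of spaces $K(j)$ and $K(j)^F$. A gauge parameter is a map to a contractible simplicial group $\mathcal L$.

A *natural cochain* is a normalized cochain on a product of such spaces, pulled back to $N$. Its value on a simplex depends only on the restrictions of its arguments to that simplex.

**Lemma 2.** *Suppose a natural cocycle $Y$ vanishes when certain unconstrained cochain arguments $b_1,\dots,b_s$ are all zero. Then $Y=\delta Y'$ for a natural cochain $Y'$ with the same vanishing property. If $Y$ has degree $k$ and these arguments have compact support, then $\int_NY=0$.*

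*Proof.* The arguments $b_1,\dots,b_s$ range over a contractible space $\mathcal E$, and $H^*(\mathcal Y\times\mathcal E,\mathcal Y\times0)=0$ for every $\mathcal Y$. In the last assertion $Y'$ has compact support, so Stokes' theorem applies. ∎

We triangulate $F\times N$ as a product of ordered complexes. For a cochain $Y$ on $F\times\mathcal K$, let $Y/[F]$ be its slant product, formed with the shuffle map. Then $\int_{F\times N}Y=\int_N Y/[F]$.

## III. QCAs from topological actions

### A. Pauli fields

We now let the coordinates of a field be commuting operators on qubits.

**Definition 1 (Pauli field).** A Pauli field on $N$ consists of the following data.

1. There are mutually commuting Hermitian Pauli operators $(-1)^{\phi(\sigma)}$, each supported near $\sigma$, such that $\delta\phi=0$ is an operator identity.
2. There is a local homomorphism $P\mapsto b(P)$, from Pauli operators modulo phases to compactly supported gauge parameters, such that $P^{-1}\phi P=\phi+\delta b(P)$.
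3. For $P=(-1)^{\phi(\sigma)}$, the parameter $b(P)$ is the coboundary of a compactly supported cochain.

Pauli fields on different qubits can be concatenated, and a component may be repeated.

Let $X$ be a $(k+1)$-cocycle on $\mathcal K$, which we call an *action*. By Lemma 2 there is a natural cochain $I$ with

$$
\delta I(\phi;b)=X(\phi+\delta b)-X(\phi),\qquad I(\phi;0)=0 .
$$

For compactly supported $b$, put $\Theta(\phi;b)=\int_N I(\phi;b)$. For every Pauli operator $P$, define

$$
\alpha_X(P)=P\,(-1)^{\Theta(\phi;\,b(P))}. \tag{2}
$$

The following observation will supply most of our circuits. Let $f=\sum_\sigma f_\sigma$ be a sum of local functions of commuting Pauli operators. Conjugation by the FDQC $\prod_\sigma(-1)^{f_\sigma}$ acts as

$$
P\longmapsto P\,(-1)^{P^{-1}fP-f}, \tag{3}
$$

and fixes everything that commutes with these operators. We call the finite sum $P^{-1}fP-f$ the *variation* of $f$.

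**Proposition 1.** *Equation (2) defines a QCA, and $X\mapsto[\alpha_X]$ induces a homomorphism*

$$
\Psi_\phi:H^{k+1}(\mathcal K;\mathbb Z_2)\to G(N).
$$

*If $N$ is oriented, it vanishes on the image of $\mathrm{Sq}^1$.*

*Proof.* By Lemma 2, $\Theta$ does not depend on the choice of $I$, and it is additive in $X$. The same lemma gives

$$
\Theta(\phi;b+b')=\Theta(\phi;b')+\Theta(\phi+\delta b';b),\qquad \Theta(\phi;\delta c)=0, \tag{4}
$$

for compactly supported $b,b',c$. In each case the difference of the integrands is closed and vanishes when these arguments do.

The first identity says that $\alpha_X(PP')=\alpha_X(P)\alpha_X(P')$. Thus $\alpha_X$ extends to a local $*$-homomorphism. The second identity and condition 3 say that $\alpha_X$ fixes $\phi$. Hence $\alpha_X\alpha_{X'}=\alpha_{X+X'}$, and $\alpha_X$ has the local inverse $\alpha_{-X}$.

If $X=\delta J$, we may take $I=J(\phi+\delta b)-J(\phi)$. Then $\alpha_X$ is the circuit (3) with $f=\int J(\phi)$.

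On an oriented manifold, this argument also works with $\mathbb R/\mathbb Z$ coefficients and phases $e^{2\pi i\Theta}$. A mod 2 action $X$ becomes $X/2$. The Bockstein satisfies $\frac12\mathrm{Sq}^1y=\delta(\tilde y/4)$ for an integral lift $\tilde y$, which proves the last assertion. ∎

### B. Two equivalences

Fields that differ by the coboundary of a *commuting* cochain define the same classes.

**Lemma 3.** *Let $\psi,\psi'$ be Pauli fields of the same type, with gauge parameters $b,b'$. Suppose $\psi'=\psi+\delta b_0$, where the coordinates of $b_0$ are given by local Pauli operators that commute with each other and with $\psi$. Write $P^{-1}b_0P=b_0+s(P)$. Suppose also that $b'(P)+b(P)+s(P)$ is always the coboundary of a compactly supported cochain. Then $\Psi_\psi=\Psi_{\psi'}$.*

*Proof.* The natural cochain

$$
I(\psi+\delta b_0;b+s)-I(\psi;b)-I(\psi+\delta b;b_0+s)+I(\psi;b_0)
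$$

is closed and vanishes at $b=s=0$. Its integral is zero by Lemma 2. By (4), $\Theta(\psi';b'(P))-\Theta(\psi;b(P))$ is therefore the variation of $f=\int I(\psi;b_0)$. Apply (3). ∎

For bilinear actions we can also change the pairing. Let $u,w$ be closed, commuting, operator-valued chains or cochains, which $P$ changes by $\delta b,\delta c$. For chains, read $\partial$ in place of $\delta$. Given a local pairing, set

$$
\theta(P)=\langle b,w\rangle+\langle u+\delta b,c\rangle. \tag{5}
$$

For the cup pairing, this is the exponent in (2) for the action $u\cup w$.

**Lemma 4.** *Suppose two pairings differ by $H(\delta\,\cdot,\cdot)+H(\cdot,\delta\,\cdot)$ for a local pairing $H$. Then the corresponding expressions (5) differ by the variation of $H(u,w)$.*

*Proof.* The difference is $H(\delta b,w)+H(u+\delta b,\delta c)=H(u+\delta b,w+\delta c)-H(u,w)$. ∎

## IV. Wu classes as Pauli fields

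### A. Construction

Let $M$ be a triangulated $d$-manifold. Fix $1\le i\le(d+1)/2$, and set $m=d-i$ and $r=d+1-2i$. Place a qubit on each $(m+1)$-simplex, so that basis states $|a\rangle$ are labeled by $(m+1)$-cochains. For compactly supported $c\in C^{m+1}$ and $e\in C^m$, define

$$
\beta(c,a)=\int c\cup_{r+1}a,\qquad Q(e)=\int\big(e\cup_{r-1}e+e\cup_r\delta e\big),
$$

$$
T(c)|a\rangle=(-1)^{\beta(c,a)}|a+c\rangle,\qquad G(e)=(-1)^{Q(e)}\,T(\delta e).
$$

The operators $T(c)$ obey

$$
T(c)T(c')=(-1)^{\beta(c,c')}T(c+c'). \tag{6}
$$

Equation (1) gives

$$
\delta\big(e\cup_{r-1}e+e\cup_r\delta e\big)=\delta e\cup_r\delta e, \tag{7}
$$

$$
Q(e+e')+Q(e)+Q(e')=\beta(\delta e,\delta e'), \tag{8}
$$

$$
\beta(c,\delta e)+\beta(\delta e,c)=\int\delta c\cup_{r+2}\delta e. \tag{9}
$$

For (8), apply (1) first to $e\cup_r e'$ and then to $\delta e\cup_{r+1}e'$.

By (6) and (8), $G(e)G(e')=G(e+e')$. Identity (7), with $r$ lowered by one, shows that $Q$ vanishes on coboundaries of compactly supported cochains. Hence $G$ is the identity on them. We can therefore write $G(e)=(-1)^{g(e)}$, where $g$ is a commuting operator-valued $m$-cycle.

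For a Pauli operator $P$, define the finite chain $t(P)$ by $T(c)P=(-1)^{t(P)(c)}PT(c)$. Then $P^{-1}gP=g+\partial t(P)$. By (9), $t(G(e))$ is the boundary of a finite chain. It follows that

$$
V_i=Dg,\qquad b(P)=Dt(P)
$$

is a Pauli field of degree $i$. We call it the *Wu field*.

If $M$ is closed and $e$ is a cocycle, then $G(e)=(-1)^{\int\mathrm{Sq}^ie}$. Thus every joint eigenvalue of $V_i$ represents the Wu class $v_i(M)$.

### B. The Wu relation

We state the relation on a product, since that form is needed in Sec. VI. Taking $F$ to be a point gives the relation on $M$ itself.

**Proposition 2.** *Let $M=F\times N$ have dimension $d$. Let $\phi$ be a Pauli field on $N$ consisting of the Wu field $V_i$ of $M$ and any further components on other qubits. For every $y\in H^{d+1-i}(F\times\mathcal K)$,*

$$
\Psi_\phi\big((V_i\,y+\mathrm{Sq}^iy)/[F]\big)=0 .
$$

*Proof.* Represent $y$ by a cocycle $y(\phi)$ of degree $m+1$. It may depend on $V_i$, so we introduce an ancillary copy of the Wu field, denoted by primes. We first prove the relation with $V_i'$ in place of the explicit factor $V_i$, and then remove the prime.

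*Step 1: a controlled hopping circuit.* Choose a natural cochain $e(\phi;b)$ with $\delta e=y(\phi+\delta b)-y(\phi)$ and $e(\phi;0)=0$. Consider the action $X=V_i'\cup y+y\cup_ry$. By (1) and (7), we may take

$$
I=b'\cup y+(V_i'+\delta b')\cup e+e\cup_{r-1}e+e\cup_r\delta e+\delta e\cup_{r+1}y. \tag{10}
$$

Let $U=T'(y(\phi))$. This is a layer of $Z$ gates followed by a layer of $X$ gates on the primed qubits, each controlled by a local function of $\phi$. It is therefore an FDQC on $N$.

For a primed Pauli operator $P$, we have $UPU^{-1}=P(-1)^{t'(P)(y)}$. For an unprimed one, (6) gives

$$
UPU^{-1}=P\,T'(y+\delta e)\,T'(y)^{-1}=P\,(-1)^{g'(e)+Q(e)+\beta(\delta e,y)},
$$

where $e=e(\phi;b(P))$. Only finitely many gates contribute to these expressions. In both cases the exponent is

$$
t'(y)+(g'+\partial t')(e)+Q(e)+\beta(\delta e,y). \tag{11}
$$

The integral of (10) is (11) with $g',t'$ replaced by $\rho Dg',\rho Dt'$. By Lemmas 1 and 4, the two differ by the variation of $(hg')(y)$. Hence $\alpha_{X/[F]}$ is an FDQC.

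*Step 2: a commuting primitive.* For compactly supported $c\in C^{m+1}$, define

$$
W(c)|a,a'\rangle=(-1)^{\int\delta c\,\cup_{r+2}(a+a')}|a,a'\rangle,\qquad B(c)=T(c)\,T'(c)\,W(c).
$$

The signs in (6) cancel between the two copies. Moreover, $T(c)T'(c)$ preserves $a+a'$, so it commutes with every $W(c')$. Thus $B(c)B(c')=B(c+c')$, and we can write $B(c)=(-1)^{q(c)}$ for a commuting operator-valued chain $q$.

By (9), $T(c)$ and $W(c)$ acquire the same sign when moved past $G(e)$. Hence $B(c)$ commutes with $G(e)$, and likewise with $G'(e)$. It also commutes with the other components of $\phi$, which act on other qubits. Since $W(\delta e)=1$, we have $B(\delta e)=G(e)G'(e)$. In other words, $\partial q=g+g'$.

Finally, a Pauli operator $P$ changes $q$ by $t(P)+t'(P)$ plus a contribution from $W$. That contribution is a local functional of $\delta c$, and hence the boundary of a finite chain.

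Lemma 3 now applies to $\psi=(\phi,V_i)$ and $\psi'=(\phi,V_i')$, with $b_0=(0,Dq)$. The action $X/[F]$ is trivial for $\psi'$ by Step 1. It is therefore trivial for $\psi$, which is the assertion. ∎

## V. Cobordism invariance

Put $n=d+1$ and $\mathcal K_n=\prod_{1\le i\le n/2}K(i)$. Let $V=(V_i)$ be the Wu fields of $M$, on separate sets of qubits. We use the same symbols for the fundamental classes of $\mathcal K_n$. Set $V_0=1$, and $V_i=0$ for $i>n/2$.

A *Stiefel–Whitney action* is a class $X\in H^n(\mathcal K_n;\mathbb Z_2)$, that is, a polynomial in the $V_i$ and their iterated Steenrod squares. It defines both the QCA $\alpha_X$ and the characteristic number

$$
\chi_X(W)=\int_W X(v(W))
$$

of closed $n$-manifolds $W$. Every Stiefel–Whitney number arises this way from a polynomial in the $V_i$, since $w=\mathrm{Sq}\,v$ and $v_i(W)=0$ for $i>n/2$.

We use the following classical results. Cohomology has $\mathbb Z_2$ coefficients, and $\mathfrak N_*$ is the unoriented cobordism ring.

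- **(A)** Let $\mathcal P$ be a connected unstable algebra over the Steenrod algebra that satisfies Poincaré duality. There is a homomorphism $H^*(BO)\to\mathcal P$ of such algebras sending the universal Wu classes to those of $\mathcal P$ [12, 13].
- **(B)** A linear form on $H^n(BO)$ is given by the Stiefel–Whitney numbers of a closed manifold if and only if it vanishes on all classes $v_iy+\mathrm{Sq}^iy$ [14].
- **(C)** If all Stiefel–Whitney numbers of a manifold containing the factor $w_1$ vanish, it is cobordant to an orientable manifold. The kernel of $\Omega^{SO}_n\to\mathfrak N_n$ is $2\Omega^{SO}_n$ [15].
- **(D)** Stiefel–Whitney numbers separate the elements of $\mathfrak N_*$. This ring is polynomial, and the $\mathbb{RP}^{2a}$ may be taken among its generators [16].

In particular, every homomorphism $\Omega^{SO}_n\to\mathbb Z_2$ is of the form $\chi_X$.

**Lemma 5.** *Let $R$ be the cohomology of a space, and let $\Lambda:R\to\mathbb Z_2$ be linear and zero outside degree $n$. Suppose that $\Lambda(\mathrm{Sq}\,y)=\Lambda(Vy)$ for all $y$, where $V=1+V_1+\cdots$. Then*

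$$
J=\{x:\Lambda(xR)=0\}
$$

*is a graded ideal closed under Steenrod squares, and $V$ is unique modulo $J$.*

*Proof.* Uniqueness and the ideal property follow from the definition. Modulo degrees above $n$, the total square is a ring automorphism. For $x\in J$, we therefore have

$$
\Lambda(\mathrm{Sq}(x)\,y)=\Lambda\big(\mathrm{Sq}(x\,\mathrm{Sq}^{-1}y)\big)=\Lambda(Vx\,\mathrm{Sq}^{-1}y)=0 .
$$

Since $J$ is graded, each $\mathrm{Sq}^jx$ lies in $J$. ∎

**Theorem 1 (Cobordism invariance).** *Let $M$ be an oriented triangulated $d$-manifold. The class of $\alpha_X$ depends only on the restriction of $\chi_X$ to oriented manifolds. It defines a homomorphism*

$$
\Phi_M:\operatorname{Hom}(\Omega^{SO}_{d+1},\mathbb Z_2)\to G(M).
$$

*If $\chi_X$ vanishes on oriented manifolds, the trivializing circuit has depth, range and ancilla dimension bounded in terms of $d$ and the vertex degree of $M$.*

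*Proof.* Let $R=H^*(\mathcal K_n)$. Let $S\subset R^n$ be spanned by the classes $V_iy+\mathrm{Sq}^iy$ and $\mathrm{Sq}^1y$. By Propositions 1 and 2, $\Psi_V$ vanishes on $S$. For $i>n/2$ the first relation is empty, since $y$ then has degree less than $i$.

It remains to show that $X\in S$ whenever $\chi_X$ vanishes on oriented manifolds. Let $\Lambda$ be a nonzero linear form on $R^n$ that kills $S$. By Lemma 5, $\mathcal P=R/J$ is a connected unstable Poincaré duality algebra with Wu classes $V_i$. Moreover, $V_1\in J$, because $V_1y\in S$ for every $y$ of degree $n-1$.

By (A), there is a map $\tau:H^*(BO)\to\mathcal P$ with $\tau(v_i)=V_i$. The form $\Lambda\tau$ kills the Wu relations and all multiples of $w_1$. By (B) and (C), it is given by the Stiefel–Whitney numbers of an oriented manifold $W$.

The composite $R\to H^*(BO)\to\mathcal P$ is the quotient map, because both commute with Steenrod squares and agree on the $V_i$. Hence $\Lambda(X)=\chi_X(W)=0$. This holds for every $\Lambda$ that kills $S$, so $X\in S$.

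The space $R^n$ is finite dimensional, and an expression for $X$ in terms of relations does not depend on $M$. This gives the uniform bounds. ∎

Only the $\mathrm{Sq}^1$ relation used an orientation or nonreal gates. Omitting it proves the unoriented version: *on any triangulated manifold, the class of $\alpha_X$ modulo circuits with real gates depends only on $\chi_X\in\operatorname{Hom}(\mathfrak N_{d+1},\mathbb Z_2)$.*

**Corollary 1.** *On oriented manifolds, including flat space, every $\alpha_X$ in dimensions $d=5,6$ is an FDQC. In any dimension, the QCA of $w_2^aw_3^b$ is an FDQC unless $a$ and $b$ are both odd, or $b=0$ and $a$ is even.*

*Proof.* The first claim follows from $\Omega^{SO}_6=\Omega^{SO}_7=0$. For the second, work on an oriented manifold. If $a$ is even and $b\ge1$, then $w_2^aw_3^b=\mathrm{Sq}^1(w_2^{a+1}w_3^{b-1})$. If $a$ is odd and $b$ is even, the class has the form $v_2y^2$. Its integral equals that of $\mathrm{Sq}^2(y^2)=\mathrm{Sq}^1(y\,\mathrm{Sq}^1y)$. In both cases the number vanishes. ∎

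## VI. Compactification and nontriviality

### A. The compactification formula

If $F$ is closed, a QCA or circuit on $F\times N$ can be viewed as one on $N$.

**Theorem 2.** *Let $F$ and $N$ be oriented triangulated manifolds, with $F$ closed. Then*

$$
\Phi_{F\times N}(\chi)=\Phi_N\big(\chi(F\times-)\big)\quad\text{in }G(N).
$$

*Proof.* Let $\phi$ consist of the Wu fields $V$ of $F\times N$ and, on separate qubits, the Wu fields $V^N$ of $N$. Put $k=\dim N$. Let $\lambda$ be a linear form on $H^{k+1}(\mathcal K)$ that vanishes on $\ker\Psi_\phi$. On $H^*(F\times\mathcal K)=H^*(F)\otimes H^*(\mathcal K)$, define $\Lambda(y)=\lambda(y/[F])$.

Proposition 2 for $F\times N$ gives $\Lambda(\mathrm{Sq}\,y)=\Lambda(Vy)$. Proposition 2 for $N$ gives $\lambda(\mathrm{Sq}\,z)=\lambda(V^Nz)$. By the Cartan formula and the definition of $v(F)$,

$$
\Lambda\big(\mathrm{Sq}(f\otimes z)\big)=\Big(\int_Fv(F)f\Big)\,\lambda(V^Nz)=\Lambda\big(v(F)V^N\cdot(f\otimes z)\big).
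$$

Lemma 5 therefore gives $V\equiv v(F)V^N$ modulo $J$.

Choose a polynomial $X$ in the Wu classes with $\chi_X=\chi$. Then $\lambda$ takes the same value on $X(V)/[F]$ and $X(v(F)V^N)/[F]$. This holds for every such $\lambda$, so these classes have the same image under $\Psi_\phi$.

The first image is $\Phi_{F\times N}(\chi)$. The second class is a polynomial in $V^N$ whose characteristic number is $W\mapsto\chi(F\times W)$, since $v(F\times W)=v(F)v(W)$. ∎

Taking $F$ to be a point also shows that $\Phi_N$ does not depend on the choice of $D$.

### B. The $\mathbb Z_2$ Clifford QCAs

Let $d=2l-1\ge3$. The Clifford QCA of Ref. [8] has two qubits, $A$ and $B$, on each $l$-cell of the hypercubic lattice. It acts as

$$
Z_f^A\mapsto Z_f^A\prod_e(G_e^B)^{\int f\cup e},\qquad
X_f^A\mapsto X_f^A\prod_{e,f'}(G_e^B)^{\int f'\cup e\,\int f'\cup_1f}. \tag{12}
$$

Its action on the $B$ qubits is obtained by exchanging $A$ and $B$ and reversing the order of the ordinary cup products. Here $G_e=X_{\delta e}\prod_fZ_f^{\int\delta e\cup_1f}$.

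**Theorem 3.** *This QCA has class $\Phi_{\mathbb R^d}(\chi)$, where $\chi=\int v_l^2$ is the Euler characteristic modulo 2.*

*Proof.* The cubical higher cup products satisfy (1) [17], so Sec. IV A applies with $i=l$ and $r=0$. On a basis cochain $e$ we have $Q(e)=\int e\cup\delta e=0$, because $e$ pairs only with transverse cells. Hence $G(e)=G_e$. Subdivide the cubes by a periodic triangulation and apply $D$. This turns the cycles $g^A,g^B$ into Pauli fields $V^A,V^B$ of degree $l$.

We will compare cubical and simplicial duality pairings. Each is a local, augmentation-preserving chain map between periodic cell complexes on $\mathbb R^d$, once cochains are identified with chains of the dual cellulation. Any two such maps between the same complexes are locally homotopic, by acyclic carriers in balls. Lemma 4 therefore applies to them.

We have $t(Z_f)=f$ and $t(X_f)=\sum_{f'}(\int f'\cup_1f)f'$. Thus (12) is given by (5) for $g^A,g^B$ and the pairing

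$$
\langle x,x'\rangle=\sum_{\sigma,\tau}x(\sigma)x'(\tau)\int\sigma\cup\tau .
$$

This is the intersection pairing with the lattice shifted by half a diagonal. By Lemma 4, the QCA has class $\Psi(V^AV^B)$.

Next let $y$ be a degree-$l$ Pauli field on qubits other than $A$. Repeat Step 1 of Proposition 2 on the cubical $A$ system, controlled by the cubical cochain induced by $y$. Since $r=0$, Eq. (1) gives

$$
Q(e)+\beta(\delta e,y)=\int\big(e\cup y+(y+\delta e)\cup e\big).
$$

So (11) is the sum of two expressions (5), one for $(g^A,y)$ and one for $(y,y)$. Lemma 4 yields $\Psi(V^Ay)=\Psi(y^2)$. The same relation holds for $B$, and Proposition 2 gives it for the simplicial Wu field $V_l$. Consequently,

$$
\Psi(V^AV^B)=\Psi(V^BV^B)=\Psi(V_lV^B)=\Psi(V_l^2).
$$

Finally, $v_l^2=w_{2l}$ on a closed $2l$-manifold. ∎

Oriented manifolds of dimension $2$ modulo $4$ have even Euler characteristic. Theorems 1 and 3 therefore recover the trivialization of Refs. [7, 8] in spatial dimensions $1$ modulo $4$.

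### C. Nontriviality

For $d=3$, Eq. (12) is equivalent to the 3-fermion QCA of Ref. [3], as shown in Ref. [8]. We use the theorem of Kwan, Long and Haah [4]: this QCA is not a composition of an FDQC and a shift, even after adding ancillas of uniformly bounded dimension.

Write $\omega_n=\dim(\Omega^{SO}_n\otimes\mathbb Z_2)$. Let $\mathcal Q_d$ be the quotient of $\operatorname{Hom}(\Omega^{SO}_{d+1},\mathbb Z_2)$ by those $\chi$ for which $\Phi_M(\chi)=0$ on every oriented triangulated $d$-manifold $M$.

**Theorem 4.** *Let $d\ge3$, and let $F$ be a closed oriented triangulated $(d-3)$-manifold. If $\chi(F\times\mathbb{CP}^2)=1$, then $\Phi_{F\times\mathbb R^3}(\chi)$ is not an FDQC times a shift. Moreover,*

$$
\omega_{d-3}\le\dim\mathcal Q_d\le\omega_{d+1}.
$$

*At most a fraction $2^{-\omega_{d-3}}$ of the invariants $\chi$ are trivial in $\mathcal Q_d$, and $\dim\mathcal Q_d$ grows faster than any polynomial in $d$.*

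*Proof.* The group $\Omega^{SO}_4$ is generated by $\mathbb{CP}^2$, which has odd Euler characteristic. Hence $\chi(F\times-)$ is the Euler characteristic modulo 2. By Theorems 2 and 3, our QCA, viewed on $\mathbb R^3$, is equivalent to the 3-fermion QCA. Circuits and shifts on $F\times\mathbb R^3$ remain circuits and shifts on $\mathbb R^3$, so the first claim follows from Ref. [4].

Thus an invariant that is trivial in $\mathcal Q_d$ vanishes on $\mathbb{CP}^2\cdot\Omega^{SO}_{d-3}$. By (C) and (D), $\Omega^{SO}_*\otimes\mathbb Z_2$ embeds in a polynomial ring. Multiplication by $[\mathbb{CP}^2]\ne0$ is therefore injective, and this vanishing imposes $\omega_{d-3}$ independent conditions. That proves the lower bound and the bound on the fraction. The upper bound is Theorem 1.

For the growth rate, recall that $[\mathbb{CP}^{2a}]=[\mathbb{RP}^{2a}]^2$ in $\mathfrak N_*$. Monomials in these classes are linearly independent. They remain so after multiplication by a power of the nonbounding oriented 5-manifold $SU(3)/SO(3)$. Hence $\omega_{4k+5j}$ is at least the number of partitions of $k$, for $0\le j\le3$. ∎

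## VII. Discussions

We have shown that oriented cobordism gives an upper bound on Stiefel–Whitney QCAs in every dimension. All the required circuits come from the controlled hopping operator of Proposition 2 and from commuting phase gates. The same relation gives the compactification formula and hence the lower bound.

We have not proved the full converse. Theorem 4 says nothing about invariants that vanish on all multiples of $\mathbb{CP}^2$, such as $w_2w_3$. It also uses curved spatial manifolds in an essential way. For $d>3$, a parallelizable fiber $F$ bounds modulo 2, so Theorem 2 gives zero for it. The injectivity of $\Phi_{\mathbb R^d}$ for $d>3$, including the conjecture of Ref. [8] on the flat hypercubic lattice, remains open.

Our comparison with earlier lattice models covers the $\mathbb Z_2$ Clifford family. For other actions, the theorems concern the QCAs defined by Eq. (2), and we have not compared their gates with those of Refs. [7, 9]. The proof of Theorem 2 gives a way to make such a comparison: any Pauli fields obeying the relations of Proposition 2 define the same homomorphism $\Phi$.

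Finally, Eq. (2) also makes sense for $\mathbb R/\mathbb Z$-valued actions on oriented manifolds, including Pontryagin squares. It would be interesting to determine the relations among these QCAs, and to extend the construction to Wu classes at odd primes.

## References

[1] D. Gross, V. Nesme, H. Vogts and R. F. Werner, *Index theory of one dimensional quantum walks and cellular automata*, Commun. Math. Phys. 310, 419 (2012).

[2] M. Freedman and M. B. Hastings, *Classification of quantum cellular automata*, arXiv:1902.10285.

[3] J. Haah, L. Fidkowski and M. B. Hastings, *Nontrivial quantum cellular automata in higher dimensions*, arXiv:1812.01625.

[4] J. Kwan, D. M. Long and J. Haah, *Nontriviality proof of the three-fermion QCA in 3d*, arXiv:2612.04519.

[5] B. Yang, *Three-dimensional QCA that are not stably circuits*, arXiv:2610.40235.

[6] Y.-A. Chen and P.-S. Hsin, *Exactly solvable lattice Hamiltonians and gravitational anomalies*, SciPost Phys. 14, 089 (2023).

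[7] L. Fidkowski, J. Haah and M. B. Hastings, *A QCA for every SPT*, arXiv:2407.07951.

[8] M. Sun, B. Yang, Z. Wang, N. Tantivasadakarn and Y.-A. Chen, *Clifford quantum cellular automata from topological quantum field theories and invertible subalgebras*, PRX Quantum 7, 010362 (2026), arXiv:2509.07099.

[9] M. Sun, Z. Wang, B. Yang, N. Tantivasadakarn and Y.-A. Chen, *Non-Clifford quantum cellular automata from invertible topological quantum field theories*, arXiv:2607.21697.

[10] Y.-A. Chen, *Exact bosonization in arbitrary dimensions*, Phys. Rev. Research 2, 033527 (2020).

[11] J. P. May, *Simplicial Objects in Algebraic Topology* (Van Nostrand, 1967).

[12] J. F. Adams, *On formulae of Thom and Wu*, Proc. London Math. Soc. (3) 11, 741 (1961).

[13] E. H. Brown and F. P. Peterson, *Relations among characteristic classes I*, Topology 3, Suppl. 1, 39 (1964).

[14] A. Dold, *Vollständigkeit der Wuschen Relationen zwischen den Stiefel-Whitneyschen Zahlen differenzierbarer Mannigfaltigkeiten*, Math. Z. 65, 200 (1956).

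[15] C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72, 292 (1960).

[16] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28, 17 (1954).

[17] Y.-A. Chen and S. Tata, *Higher cup products on hypercubic lattices: application to lattice models of topological phases*, J. Math. Phys. 64, 091902 (2023).
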